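\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dl}{dl}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{On the diameter of solvable transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected Cayley graph of a solvable transitive permutation group of degree $n$ has diameter at most $n^{2+o(1)}$.
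The exponent $2$ is the one conjectured for all transitive groups.
The best previous bound in the solvable case was $O(n^5)$.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a finite group $G$ is to bound the length of the words needed to write its elements in terms of given generators.
For a generating set $X$, let $\ell(g)$ be the length of a shortest word in $X\cup X^{-1}$ representing $g$. Let $\diam(G)$ be the maximum of $\ell(g)$ over all $g\in G$ and all $X$.
A conjecture going back to the early 1980s \cite{KMS84,McK84} states that the diameter of a transitive group of degree $n$ is polynomial in $n$.
The symmetric group has Cayley graphs of quadratic diameter, and no transitive group is known to do worse. The strong form of the conjecture predicts that the optimal exponent is $2$ (see the discussion after \cite[Conj.~1 and 2]{EMST26}).

Babai and Seress \cite{BS92} obtained a quasipolynomial bound for transitive groups without large alternating composition factors, and Helfgott and Seress \cite{HS14} obtained one for all transitive groups.
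For solvable transitive groups, a polynomial bound was found in 2026 by Eberhard, Maini, Sabatini and Tracey, who proved that $\diam(G)=O(n^5)$ \cite[Th.~1.7]{EMST26}.
Here we reach the conjectured exponent for these groups.

\begin{theorem} \label{thMain}
For every $\eps>0$ there is a constant $C_\eps$ such that, if $G\leqslant\Sym(n)$ is solvable and transitive, then
$$ \diam(G) \> \leq \> C_\eps\, n^{2+\eps} . $$
\end{theorem}

Transitivity cannot be dropped, even for cyclic groups:

\begin{example}
Let $G$ be generated by a permutation having one cycle of length $p$ for each prime $p\leq x$. Then the degree is at most $x^2$, while $\diam(G)=\lfloor |G|/2\rfloor$ grows exponentially with $x$.
\end{example}

The argument of \cite{EMST26} descends a normal series by taking commutators.
Each commutator multiplies lengths by $4$, so for a Sylow $2$-subgroup of $\Sym(n)$ this method spends about $n^2$ letters on one element of the last derived subgroup. About $n$ such elements are then needed.
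The main step in our proof is a much cheaper descent.

\begin{theorem} \label{thShort}
For every $\eps>0$ there is a constant $C_\eps$ with the following property.
If $n\geq 2$ and $G=\langle X\rangle\leqslant\Sym(n)$ is solvable and transitive, then some abelian normal subgroup of $G$ contains an element $g\neq1$ with $\ell(g)\leq C_\eps\, n^{1+\eps}$.
\end{theorem}

We prove Theorem~\ref{thShort} in Section~\ref{sec3}.
Where commutators make slow progress, we replace them with random words built from powers, whose length is nearly linear in the number of points to be fixed (Proposition~\ref{propLaw}).
Slow progress means large derived length, and this prevents our words from vanishing (Proposition~\ref{propNoLaw}).
In Section~\ref{sec4} we deduce Theorem~\ref{thMain}. The difficulty there is that a quotient $G/M$ need not act faithfully on the orbits of $M$, and we have to control the derived series of the kernel (Proposition~\ref{propSame}).

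Our method does not remove the $\eps$ from Theorem~\ref{thMain}, and we do not know whether solvable groups attain the exponent $2$.

\begin{question}
Is there a constant $c<2$ such that solvable transitive groups of degree $n$ have diameter $O(n^c)$?
\end{question}

\section{Preliminaries} \label{sec2}

\subsection{Solvable permutation groups}

Apart from free groups, all groups are finite. Actions are on the right, logarithms are in base $2$, and $[g,h]=ghg^{-1}h^{-1}$.
We write $G^{(i)}$ for the terms of the derived series, $\dl(G)$ for the derived length, and $\lambda(G)$ for the composition length.
For Hall subgroups and system normalizers we refer to \cite[Ch.~I]{DH92}.
A normal subgroup of a transitive group induces permutation isomorphic groups on its orbits, and we use this without comment.

If $G\leqslant\Sym(n)$ is solvable, then $|G|\leq4^n$ and $\dl(G)\leq2\log n$ \cite{Dix67,Dix68}. If $G$ is also primitive, then $|G|\leq n^4$ \cite{Pal82,Wol82}.
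By \cite{Gla89}, every solvable group $G\neq1$ satisfies
\begin{equation} \label{eqGlasby}
\dl(G)\leq3\log\log|G|+9 .
\end{equation}
For $n\geq2$ we set $s(n)=\lceil3\log(30\log^2n)\rceil+9$. Thus $2^{s(n)}=O(\log^6n)$, and a solvable group with $\log|G|\leq30\log^2n$ has derived length at most $s(n)$.
Recall that $\log|\Aut(G)|\leq\log^2|G|$. Hence a solvable group $G$ of degree at most $n$ with a regular normal subgroup has $\log|G|\leq2\log^2n$ and $\dl(G)\leq s(n)$.

Part (i) of the next lemma is a form of the generalized Milnor lemma \cite[Lem.~3.1]{EMST26}.

\begin{lemma} \label{lemMilnor}
Let $G=\langle X\rangle$ be solvable.
\begin{itemize}
\item[(i)] The normal closure of $g\in G$ is generated by the conjugates $g^c$ with $\ell(c)\leq\lambda(G)$. If it is non-abelian, then $[g,g^c]\neq1$ for one of these.
\item[(ii)] Suppose that $G\leqslant\Sym(n)$ is transitive, that $V/V_0$ is a chief factor, and that $V$ has $k$ orbits. Then the group induced by $G$ on the set of $V_0$-orbits has composition length at most $4k\log^2n$.
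\end{itemize}
\end{lemma}
\begin{proof}
The subgroups $\langle g^c:\ell(c)\leq i\rangle$ increase strictly until they become normal. Moreover, if $g$ is central in its normal closure then so are its conjugates. This gives (i).
In (ii), the group induced on the $V$-orbits has order at most $4^k$. The stabilizer of a $V$-orbit acts on the $V_0$-orbits inside it with a regular normal subgroup, so the composition length is at most $2k+2k\log^2n$.
\end{proof}

\begin{lemma} \label{lemOrbits}
Let $G\leqslant\Sym(n)$ be solvable, let $s=s(n)$, and let $\alpha$ be a point.
\begin{itemize}
\item[(i)] If $N_1,N_2,Z\unlhd G$ and $\alpha Z\subseteq\alpha N_1\cap\alpha N_2$, then $\alpha Z^{(s)}\subseteq\alpha(N_1\cap N_2)$.
\item[(ii)] If $G$ moves $\alpha$, then $\alpha G^{(s)}\neq\alpha G$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), we pass to the action on the orbits of $N_1\cap N_2$, where $N_1$ and $N_2$ commute.
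The set $B=\alpha N_1\cap\alpha N_2$ is a block for $G$ on $\alpha G$, and its setwise stabilizer in $N_1$ is transitive on it.
An element of $N_1$ fixing $\alpha$ fixes $\alpha N_2$ pointwise.
So the group induced on $B$ by its setwise stabilizer in $G$ has a regular normal subgroup. Since $Z$ stabilizes $B$, the group $Z^{(s)}$ fixes $\alpha$.

For (ii), take $c$ maximal with $\alpha G^{(c)}=\alpha G$. On the set of $G^{(c+1)}$-orbits in $\alpha G$, the group $G^{(c)}$ induces a non-trivial regular group. Hence $c+1\leq s$.
\end{proof}

\begin{lemma} \label{lemFew}
Let $W$ be solvable and transitive of degree $m$, and let $Y$ be a generating set closed under conjugation. Then some set of at most $2\log m$ members of $Y$ generates a transitive subgroup.
\end{lemma}
\begin{proof}
Assume $m>1$, and let $V$ be a minimal normal subgroup, with orbits of size $d$.
By induction, at most $2\log(m/d)$ members of $Y$ generate a subgroup $H$ which is transitive on the $V$-orbits. In particular $H$ has at most $d$ orbits.

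If $V$ is central, then it permutes transitively the orbits of each overgroup of $H$, so these have equal size. We can therefore halve the number of orbits repeatedly, each time adding one member of $Y$.
Otherwise $V=[V,W]$ is generated by the elements $[v,y]$ with $v\in V$ and $y\in Y$. At most $\log d$ of these generate a group transitive on a given $V$-orbit, and we add the corresponding elements $y$ and $vyv^{-1}$.
\end{proof}

For $N=G$, the following bound is the solvable case of a theorem of Guralnick \cite{Gur00}.

\begin{lemma} \label{lemExp}
Let $G$ be a solvable transitive group, and let $N\unlhd G$ have orbits of size $b$. Then $N/N'$ has exponent at most $b$.
\end{lemma}
\begin{proof}
For a solvable group $W$, let $e(W)$ be the exponent of a system normalizer $D$ of $W$.
Recall that $D$ is nilpotent, covers the central chief factors and avoids the others, and maps onto a system normalizer in each quotient.
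It follows that $\exp(N/N')$ divides $e(N)$, and that $e(N)=e(W)$, where $W$ is the group induced by $N$ on an orbit.

We show by induction that $e(W)\leq b$ whenever $W$ is solvable and transitive of degree $b>1$.
Suppose first that $W$ has a non-trivial intransitive normal subgroup, with orbits of size $d$. Let $K$ be the kernel of the action on these orbits.
Since $D\cap K$ lies in a system normalizer of $K$, induction and the previous paragraph give $e(W)\leq e(W/K)\,e(K)\leq(b/d)\,d$.
Otherwise a minimal normal subgroup $V$ is regular and self-centralizing.
Then either $W=V$, or $D\cap V=1$ and $D$ embeds in $\GL(V)$. In the latter case $e(W)$ is the order of an element of $\GL(V)$, which is less than $|V|=b$.
\end{proof}

\subsection{Modular group algebras}

For a $p$-group $P$, let $I(P)$ be the augmentation ideal of $\FF_pP$.
If $P$ is a Sylow $p$-subgroup of $G$, let $t_p(G)$ be the largest $t\geq0$ with $I(P)^t\neq0$.

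\begin{lemma} \label{lemLoewy}
The function $t_p$ does not increase on subgroups, and is additive on direct products. If $N\unlhd G$, then
$$ t_p(N)+t_p(G/N) \> \leq \> t_p(G) . $$
If $P\leqslant\Sym(m)$ is a $p$-group, then $t_p(P')\leq t_p(P)/2$ and $t_p(P)\leq(p-1)\,m\,\lambda(P)$.
\end{lemma}
\begin{proof}
The first sentence is clear. For the displayed inequality we can assume that $G$ is a $p$-group.
The sum $\sigma$ of the elements of $N$ lies in every non-zero ideal of $\FF_pN$, and so in $I(N)^{t_p(N)}$. Since $\sigma\FF_pG\cong\FF_p[G/N]$ as a module, we have $\sigma I(G)^{t_p(G/N)}\neq0$, as required.

Let $P_i=\{g\in P:g-1\in I(P)^i\}$. Then $P'\leqslant P_2$, which gives the bound for $t_p(P')$.
Also $P_m=1$, because $I(P)^m$ annihilates the permutation module.
The last bound now follows from Jennings' formula $t_p(P)=(p-1)\sum_i i\,\lambda(P_i/P_{i+1})$ \cite{Jen41}.
\end{proof}

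The augmentation ideal was used to study word length by Grigorchuk \cite{Gri89}. We need a weighted version of this idea.

\begin{lemma} \label{lemWeights}
Let $A$ be a $p$-subgroup of $G=\langle X\rangle$, and let $1=A_0\leqslant\cdots\leqslant A_r=A$ be normal subgroups of $A$.
Suppose that, for each $j\geq1$, the elements of $A$ of length at most $w_j$ generate $A$ modulo $A_{j-1}$.
Then every element of $A$ has length at most $\sum_{j\geq1}w_j\,t_p(A_j)$.
\end{lemma}
\begin{proof}
Let $J_j$ be the ideal of $\FF_pA$ generated by $I(A_j)$.
For $w\geq0$, let $F_w$ be the sum of all products $J_{j_1}\cdots J_{j_k}$ with $w_{j_1}+\cdots+w_{j_k}\geq w$, the empty product being $\FF_pA$.
A non-zero product has at most $t_p(A_j)$ factors $J_j$. Hence $F_w=0$ for $w>L:=\sum_jw_j\,t_p(A_j)$.

Say that $z$ has \emph{weight} $w$ if $z\in F_w$ and $z$ is a linear combination of elements of $A$ of length at most $w$.
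Weights add under multiplication, so the elements having a weight span a subalgebra $E$ containing $1$.
We have $E+J_r=\FF_pA$. Suppose that $E+J_j=\FF_pA$, and let $y\in A$ have length at most $w_j$.
Modulo $J_j$, write $y$ as a sum of elements having a weight, and subtract from $y$ the summands of weight at most $w_j$.
The difference lies in $F_{w_j}$ and only involves elements of length at most $w_j$, so it has weight $w_j$.
Thus $y\in E$, and therefore $E+J_{j-1}=\FF_pA$.

By induction $E=\FF_pA$. So the elements of $A$ of length at most $L$ span $\FF_pA$, and they exhaust $A$.
\end{proof}

\section{Proof of Theorem~\ref{thShort}} \label{sec3}

\subsection{Almost laws}

Let $W$ be a permutation group. An \emph{almost law} for $W$, of length $L$ and error $\theta$, is a random element $w$ of a free group of finite rank such that:
\begin{itemize}
\item $w$ is always non-trivial and has length at most $L$;
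\item for every assignment of elements of $W$ to the variables, and every point $\alpha$, the value of $w$ moves $\alpha$ with probability at most $\theta$.
\end{itemize}
Commutators are a standard way to combine laws \cite{KT16} and to shrink supports \cite{BBS04}. We use them through the following observation, which also applies to blocks in place of points:
\begin{equation} \label{eqComm}
[g,h] \text{ fixes } \alpha \text{ if } g \text{ fixes } \alpha \text{ and } \alpha h, \text{ or if } h \text{ fixes } \alpha \text{ and } \alpha g .
\end{equation}
So if $[g,h]$ moves $\alpha$, then there are three possibilities: both $g$ and $h$ move $\alpha$; $h$ moves $\alpha$ and $g$ moves $\alpha h$; or $g$ moves $\alpha$ and $h$ moves $\alpha g$.
Hence the commutator of two independent copies of an almost law, in disjoint sets of variables, has length $4L$ and error $3\theta^2$. We call this operation \emph{boosting}.

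We also fix, for each $s$, a non-trivial word $u_s$ in two variables, of length at most $4^s$, which vanishes on all groups of derived length at most $s$. It is obtained by iterating $(x,y)\mapsto([x,y],[x^{-1},y])$.

\begin{lemma} \label{lemPowers}
For each $K$ there is a constant $C$ with the following property.
Let $W\leqslant\Sym(\Delta)$ be solvable and transitive of degree $m\geq2$. Let $\mathcal E\subseteq\{1,\ldots,E\}$ have size at most $K$, and suppose that every cycle length of every element of $W$ divides a member of $\mathcal E$.
Then $W$ has an almost law in two variables of error $1/10$ and length $E\cdot2^{C(\log\log4m)^2}$.
\end{lemma}
\begin{proof}
Let $F$ be the free group on $x,y$, and let $F_r$ be its ball of radius $r$.
To treat all assignments together, let $F$ act on $\Xi=W\times W\times\Delta$ by $(a,b,\alpha)x=(a,b,\alpha a)$ and $(a,b,\alpha)y=(a,b,\alpha b)$.
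A maximal chain of block systems of $W$ gives $F$-invariant partitions of $\Xi$. We number them from level $0$ (the copies of $\Delta$) to level $k\leq\log m$ (the points).
The \emph{depth} of $g\in F$ at $\omega\in\Xi$ is the largest $j$ such that $g$ fixes the block of level $j$ containing $\omega$.

For a probability measure $\nu$ on $F_r$, let $p_\omega^\nu$ be the distribution of the depth at $\omega$ of $\sigma x^e\sigma^{-1}$. Here $\sigma$ has distribution $\nu$, and $e$ is uniform in $\mathcal E$ and independent of $\sigma$.
Note that $p^\nu_\omega(k)\geq1/K$, and that $p_\omega^{u\nu}=p_{\omega u}^\nu$ for $u\in F$.
Fix $\kappa\geq 0$ with $(1-1/K)^{2^\kappa}\leq1/20$, and put $\theta=4^{-\kappa}/120$. Below, $\|\cdot\|$ is the $\ell^1$-norm.

\medskip\noindent\emph{Step 1.}
We find integers $C_1=O_K(1)$ and $\rho\leq(\log4m)^{O_K(1)}$ with the following property. For every $r\geq E$ and every $\nu$ on $F_r$, there is a random pair $(h,U)$ with $1\neq h\in F_{\rho r}$, $U\subseteq F_{\rho r}$ and $|U|\leq C_1$, such that for all $\omega_0\in\Xi$,
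\begin{equation} \label{eqStep1}
\PP\bigl(h\text{ moves }\omega_0,\text{ and }\|p^\nu_{\omega_0u}-p^\nu_{\omega_0}\|\leq\theta\text{ for all }u\in U\bigr)\leq\theta .
\end{equation}

A \emph{basic pair} is $(\tau\sigma x^e\sigma^{-1}\tau^{-1},\{\tau\})$, where $\sigma,e$ are random as above and $\tau$ is a fixed power of $y$, specified later.
The \emph{commutator} of $(g,U)$ and $(h,V)$ is $([g,h],\{1,g,h\}(U\cup V))$.
A \emph{copy} of a pair is obtained by repeating its construction with new independent basic pairs.
The construction will not depend on $\omega_0$, which only enters the analysis.

Call $(h,U)$ \emph{safe} at $\omega$ if $\|p^\nu_{\omega u}-p^\nu_{\omega_0}\|\leq\theta$ for all $u\in U$.
Call a random pair \emph{$(j,\eta)$-good} if, for every $\omega$, the probability that it is safe at $\omega$ and has depth less than $j$ at $\omega$ is at most $\eta$.
Basic pairs are $(0,0)$-good.
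If the commutator of two pairs is safe at $\omega$, then both are safe at $\omega$, $\omega g$ and $\omega h$. So, by \eqref{eqComm}, the commutator of two independent $(j,\eta)$-good pairs is $(j,3\eta^2)$-good.

We describe one round of the construction. Let $(h,V)$ be $(j,\theta)$-good, and let $j'$ be the largest integer in $[j,k]$ with $p^\nu_{\omega_0}([j,j'))\leq\theta$.
Take a new basic pair $(g,U)$, form its commutator with $(h,V)$, and \emph{mark} the blocks of level $j$ fixed by $g$. Each block is marked with probability at least $1/K$.
Say that a pair with marks \emph{errs} at $\omega$ if it is safe at $\omega$ and one of the following holds: its depth at $\omega$ is less than $j$; or the block of $\omega$ is marked and the depth at $\omega$ is less than $j'$.

If our commutator errs at $\omega$, then by \eqref{eqComm} either $h$ has depth less than $j$ at $\omega$ or $\omega g$, or $g$ has depth in $[j,j')$ at $\omega$ or $\omega h$. In each case the relevant pair is safe at the relevant point.
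By independence, this has probability at most $2\theta+2\cdot2\theta=6\theta$.

Now take the commutator of two copies, with first entries $a$ and $a'$, and mark the blocks marked by either copy.
By \eqref{eqComm}, it errs at $\omega$ only if the first copy errs at $\omega$ or $\omega a'$, or the second errs at $\omega$ or $\omega a$.
After $\kappa$ such operations, the probability of erring at a given point is at most $6\theta4^\kappa=1/20$, and a given block is unmarked with probability at most $1/20$.
So we have a $(j',1/10)$-good pair, and $O_K(1)$ further commutators of copies give a $(j',\theta/2)$-good pair.

Finally, take two copies $(h_1,U_1)$ and $(h_2,U_2)$ of this pair, and form $(u_{s(m)}(h_1,h_2),U_1\cup U_2)$.
The stabilizer of a block induces a group of derived length at most $s(m)$ on its sub-blocks of the next level. Hence the new pair is $(\min\{j'+1,k\},\theta)$-good, and the round is complete.

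The operations in a round do not depend on $j$ or $j'$. If $j'<k$ then $p^\nu_{\omega_0}([j,j'+1))>\theta$. So $\lceil1/\theta\rceil$ rounds, starting from a basic pair, give a $(k,\theta)$-good pair $(h,U)$, which satisfies \eqref{eqStep1}.

By construction $|U|=O_K(1)$, and $h$ is a non-trivial word of length at most $(\log4m)^{O_K(1)}$ in the first entries $g_1,\ldots,g_N$ of $N=O_K(1)$ basic pairs.
For the $i$-th of these, take $\tau=y^{(2r+1)i}$.
The elements $x_l=y^lxy^{-l}$ are a basis of a free subgroup, and $1\neq\sigma x^e\sigma^{-1}\in\langle x_l:|l|\leq r\rangle$.
So $g_1,\ldots,g_N$ involve disjoint subsets of this basis, and they freely generate a free group. Thus $h\neq1$.
Each $g_i$ and each $\tau$ has length $O_K(r)$, which gives the bounds on the lengths of $h$ and of the members of $U$.

\medskip\noindent\emph{Step 2.}
By the minimax theorem, it is enough to show the following: for each probability measure $\pi_0$ on $\Xi$, some non-trivial word of the required length moves a set of $\pi_0$-measure at most $1/10$.
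Let $\mathsf H$ denote Shannon entropy. Pinsker's inequality gives
\begin{equation} \label{eqPinsker}
\mathsf H\bigl(\tfrac12(p+p')\bigr)\geq\tfrac12\bigl(\mathsf H(p)+\mathsf H(p')\bigr)+\tfrac18\|p-p'\|^2 .
\end{equation}
Put
$$ \xi=\frac{\theta^3}{12C_1},\qquad \xi'=\frac{\xi^2}{8\log^2(k+1)},\qquad q=\Bigl\lceil\frac{\log(k+1)}{\xi}\Bigr\rceil,\qquad r_i=E(\rho+1)^i . $$

Let $\phi(L)$ be the maximal entropy of $\omega\gamma$, where $\omega$ has distribution $\pi_0$ and $\gamma$ is an independent random element of $F_L$.
As $F$ preserves each copy of $\Delta$, the values of $\phi$ lie in an interval of length $\log m$.
So $\phi(L+r_q)\leq\phi(L)+\xi'$ for some $L\leq r_q(\log m)/\xi'$.
Choose $\gamma$ attaining $\phi(L)$, and let $\pi$ be the distribution of $\omega\gamma$. Applying \eqref{eqPinsker} to $\pi$ and its translate $\pi u$, we get
\begin{equation} \label{eqInv}
\|\pi-\pi u\|\leq\xi/\log(k+1)\qquad\text{for all }u\in F_{r_q} .
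\end{equation}

Next, let $\psi(r)$ be the maximum of $\sum_\omega\pi(\omega)\mathsf H(p_\omega^\nu)$ over all $\nu$ on $F_r$.
Since $0\leq\psi\leq\log(k+1)$, there is $i<q$ with $\psi(r_{i+1})\leq\psi(r_i)+\xi$.
Let $\nu$ attain $\psi(r_i)$, and let $u\in F_{\rho r_i}$.
By \eqref{eqInv} we have $\sum_\omega\pi(\omega)\mathsf H(p^\nu_{\omega u})\geq\psi(r_i)-\xi$.
The measure $(\nu+u\nu)/2$ is supported on $F_{r_{i+1}}$, so \eqref{eqPinsker} yields
$$ \sum_\omega\pi(\omega)\,\|p^\nu_{\omega u}-p^\nu_\omega\|^2\leq12\xi . $$
Hence the points $\omega$ with $\|p^\nu_{\omega u}-p^\nu_\omega\|>\theta$ have $\pi$-measure at most $\theta/C_1$.

Apply Step 1 to $r_i$ and $\nu$. By \eqref{eqStep1}, the word $h$ moves an independent $\pi$-random point with probability at most $2\theta\leq1/10$.
So some value of $\gamma h\gamma^{-1}$ moves a set of $\pi_0$-measure at most $1/10$. It is non-trivial, and its length is at most $2L+r_q\leq E\cdot2^{C(\log\log4m)^2}$.
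\end{proof}

\begin{proposition} \label{propLaw}
For every $\eps>0$, each solvable transitive group $W$ of degree $m$ has an almost law of error $1/20$ and length $O_\eps(m^{1+\eps})$.
\end{proposition}
\begin{proof}
Take a maximal chain of block systems, with levels $0,\ldots,k$ as above.
For an interval $J=\{a+1,\ldots,b\}$, let $W_J$ be the group induced by the stabilizer of a block of level $a$ on the blocks of level $b$ inside it.
Then $P_j=W_{\{j\}}$ is primitive, of degree $d_j$ say, and $W_J$ has degree $m_J=\prod_{j\in J}d_j$.

Let $h$ be an almost law of error $1/20$ for the action of $W$ on level $a$. Let $w$ be an independent almost law in two variables, of length $L$ and error $1/10$, for $W_J$.
Substituting into $w$ two independent copies of $h$, in disjoint variables, we get an almost law of error $1/5$ for level $b$. Boosting twice restores the error $1/20$.
So passing from level $a$ to level $b$ multiplies the length by at most $16L$.

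Fix an integer $D\geq2$, and let $m_J^*$ be the product of the $d_j>D$ with $j\in J$. We claim that we can take
\begin{equation} \label{eqSegment}
L\leq C(D)\,m_J^{1+2\eps}(m_J^*)^4 ,
\end{equation}
where $C(D)\geq1$ depends only on $D$ and $\eps$.
A cycle length in $W_J$ has the form $\prod_{j\in J}c_j$, where $c_j$ is a cycle length in $P_j$.
The product of the $c_j$ with $d_j>D$ divides the fixed number $\prod_{j\in J,\,d_j>D}|P_j|\leq(m_J^*)^4$.
The product of the other $c_j$ is at most $m_J$, and its prime factors are at most $D$. Round each exponent in its factorization up to a multiple of $\lceil\eps\log m_J/\log D!\rceil$.
This multiplies it by at most $m_J^\eps$, and there are at most $(2+\eps^{-1}\log D!)^D$ possible results.
So \eqref{eqSegment} follows from Lemma~\ref{lemPowers}.

Choose $2=D_0<D_1<\cdots$, depending only on $\eps$, such that $256\,C(D_i)\,4^{s(d)}\leq d$ whenever $d>D_{i+1}$.
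For some $i<\lceil1/\eps\rceil$, the product of the $d_j$ lying in $(D_i,D_{i+1}]$ is at most $m^\eps$.
Split $\{1,\ldots,k\}$ into the singletons $\{j\}$ with $d_j>D_{i+1}$ and the maximal intervals that remain.
Starting from a single variable at level $0$, we pass each such singleton with $w=u_{s(d_j)}$, and each remaining interval by \eqref{eqSegment} with $D=D_i$.
There is at most one more interval than there are singletons. By the choice of $D_{i+1}$, the final length is therefore at most $16\,C(D_i)\,m^{1+6\eps}$. As $\eps$ is arbitrary, the result follows.
\end{proof}

\subsection{Groups of large derived length}

We now show that short words do not vanish on groups whose derived length is proportional to the logarithm of the degree.
The idea of altering a variable at one point of the trajectory of a word comes from Ab\'ert \cite{Abe05}. We do this at the middle point, so that the admissible length doubles at each step of the induction.

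\begin{proposition} \label{propNoLaw}
Let $m$ be sufficiently large, and put $T=\log m$.
Let $W$ be solvable and transitive of degree $m$ with $\dl(W)\geq T/4$, and let $Z\leqslant W$ be transitive.
Let $x_1,x_2,\ldots$ be independent copies of $z_1bz_2b^{-1}z_3$, where $b\in W$ and $z_1,z_2,z_3\in Z$ are uniform and independent.
If $w$ is a non-trivial word of length at most $2^{\log^2T}$, then
$$ \PP\bigl(w(x_1,x_2,\ldots)=1\bigr)\leq1/2 . $$
\end{proposition}
\begin{proof}
Put $d=\dl(W)\leq2T$ and
$$ R=\lceil\log^2T\rceil+1,\qquad D=R\,s(m)+2,\qquad\delta=\tfrac12(4T2^R)^{-R} . $$
Note that $R$, $D$ and $\log(1/\delta)$ are at most $(\log T)^{O(1)}$.
Write $W_i=W^{(i)}$, call the orbits of $W_i$ the \emph{$i$-blocks}, and let $2^{T_i}$ be their number.
For $0\leq i\leq d-D$, each $i$-block contains $m_i=2^{T_{i+D}-T_i}$ of the $(i+D)$-blocks. Set
$$ e_i=\lceil12\log m_i+6\log(T/\delta)\rceil+22 . $$

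For a point $\beta$, let $L_i(\beta)\unlhd W_i$ be the kernel of the action of $W_i$ on the $(i+D)$-blocks inside $\beta W_i$.
Say that $\alpha$ is \emph{$i$-far} from $\beta$ if $\alpha L_i(\beta)\supseteq\alpha W_{i+1}$.
This only depends on the $i$-blocks of $\alpha$ and $\beta$.
By Lemma~\ref{lemOrbits}(ii), no point is $i$-far from itself.

\medskip\noindent\emph{Step 1.}
Suppose that $h=i-e_i\geq0$. We claim that, in each $h$-block $O$, the proportion of points which are not $i$-far from a given $\beta$ is less than $\delta$.

Consider the pairs $(B,\chi)$, where $B\subseteq O$ is an $i$-block and $\chi$ is a non-linear irreducible constituent of the permutation character of $W_i$ on the $(i+D)$-blocks in $B$.
There are at most $m_i$ pairs for each $B$, and at most $m$ in total.
If the points of $B$ are not $i$-far from $\beta$, then $W_i$ induces a non-abelian group on the orbits of $L_i(\beta)$ in $B$. These orbits are unions of $(i+D)$-blocks, so $L_i(\beta)\leqslant\ker\chi$ for some pair $(B,\chi)$.

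Suppose that the claim fails. Then, in some $W_h$-orbit of pairs, a proportion at least $\delta/m_i$ satisfy $L_i(\beta)\leqslant\ker\chi$.
A random choice shows that $\lceil m_iT/\delta\rceil$ translates of this subset cover the orbit.
Let $Q\unlhd W_h$ be the intersection of the kernels of all characters in the orbit. Then $W_i/Q$ is non-abelian, and $Q$ contains an intersection of $\lceil m_iT/\delta\rceil$ conjugates of $L_i(\beta)$.
Each of these has index at most $4^{m_i}$ in $W_i$, so $\log|W_i/Q|\leq4m_i^2T/\delta$.
Now $W_h$ acts on $W_i/Q$ by conjugation, and $W_h^{(e_i)}=W_i$ acts non-trivially. By \eqref{eqGlasby} we get $e_i<6\log(4m_i^2T/\delta)+9$, a contradiction.

\medskip\noindent\emph{Step 2.}
Let $I_{-1}=\{0,\ldots,d-D\}$. For $r\geq0$, let $I_r$ be the set of $i\in I_{r-1}$ such that all integers in $[i-e_i-D,i]$ lie in $I_{r-1}$. We claim that $I_R\neq\emptyset$.

The \emph{slope} of an interval $[h,h']$, with integers $0\leq h<h'\leq d$, is $(T_{h'}-T_h)/(h'-h)$.
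Choose such an interval, of slope $\varrho$ and length $a$, so as to minimize $\varrho-\log a/\sqrt{\log T}$.
Comparison with $[0,d]$ gives $\varrho+\log(d/a)/\sqrt{\log T}\leq4$. Hence $\varrho\leq4$ and $a\geq\sqrt T$.
By minimality, each subinterval of length at least $a/R^2$ has slope at least $\varrho-o(1)$, where $o(1)$ refers to $T\to\infty$.

Remove from $[h,h']$ at most $R+1$ disjoint subintervals of the form $[j,j+D]$.
Those remaining pieces which have length at least $a/R^2$ have total length $(1-o(1))a$. They therefore account for all but $o(a)$ of $T_{h'}-T_h$, and the removed intervals satisfy
\begin{equation} \label{eqSmall}
\sum_j\log m_j=o(a) .
\end{equation}

Suppose that $h'-D\notin I_R$. Unwinding the definition, $[0,h'-D]$ is covered by at most $R+1$ intervals $[j-e_j-D,j]$ with $0\leq j\leq h'-D$.
Those with $j\geq h$ cover $[h,h'-D]$, so some pairwise disjoint ones among them have total length at least $(a-D)/2$.
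Their right endpoints are more than $D$ apart, so \eqref{eqSmall} applies. It shows that their total length is $o(a)+(\log T)^{O(1)}=o(a)$, a contradiction.

\medskip\noindent\emph{Step 3.}
We can assume that $w$ is cyclically reduced, of length $v\leq2^{R-1}$.
Then a conjugate of $w(x_1,x_2,\ldots)$ is a product $f_1\cdots f_{2v}$ in which two kinds of factors alternate. The first kind is $bz_2^{\pm1}b^{-1}$, taken from one of the $x_j$. The second kind is a product of two independent uniform elements of $Z$.
Extend $(f_k)$ periodically. Let $\alpha_1$ be an independent uniform point, and put $\alpha_{k+1}=\alpha_kf_k$.
Each $\alpha_k$ is uniform and independent of all the random group elements.
Moreover, each of two consecutive points is uniform given the other.

Put $\eta_r=\delta(4T2^R)^r$. We prove by induction on $r\leq R$ that
\begin{equation} \label{eqFar}
\PP(\alpha_l\text{ is not $i$-far from }\alpha_k)\leq\eta_r\qquad\text{if }i\in I_r\text{ and }0<|k-l|\leq2^r .
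\end{equation}
For $|k-l|=1$ this follows from Step 1.
Assume that $l\geq k+2$; the case $k\geq l+2$ is identical, reading the sequence backwards.
Let $\mu=\lfloor(k+l)/2\rfloor$ and $S=\{k,\ldots,l\}\setminus\{\mu\}$.
Let $\Phi_j$ be the distribution of $(\alpha_k,\alpha')$, where $\alpha'$ is a uniform point in the $j$-block of $\alpha_l$.

Fix $j\in I_{r-1}$, and let $\mathcal G$ be the event that $\alpha_\mu$ is $j$-far from $\alpha_\kappa$ for all $\kappa\in S$. By induction, $\mathcal G$ fails with probability at most $2^R\eta_{r-1}$.
Let $C=\bigcap_{\kappa\in S}L_j(\alpha_\kappa)$.
On $\mathcal G$, we intersect these at most $2^R$ normal subgroups of $W_j$ in pairs, $R$ times, applying Lemma~\ref{lemOrbits}(i) each time. This gives $\alpha_\mu C\supseteq\alpha_\mu W_{j+D-1}$, so $\alpha_\mu C$ is a union of $(j+D-1)$-blocks.

Exactly one of $f_{\mu-1},f_\mu$ is of the first kind; let $b$ be its conjugating element.
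Condition on $\alpha_k$, on the coset $W_jb$, and on all the other random group elements.
This determines the $j$-blocks of all the $\alpha_\kappa$, hence also $\mathcal G$ and $C$.
So the conditional distribution is unchanged if we replace $b$ by $cb$, with $c\in C$ uniform and independent.
In the product $f_k\cdots f_{l-1}$, this inserts $c^{\pm1}$ once between $f_{\mu-1}$ and $f_\mu$, and possibly at positions $\kappa\in S$, where the trajectory is in the $j$-block of $\alpha_\kappa$.
At the latter positions $c$ fixes every $(j+D)$-block inside the current $j$-block.
Hence the new endpoint lies in the $(j+D)$-block of $\alpha_\mu c^{\pm1}f_\mu\cdots f_{l-1}$.
On $\mathcal G$, as $c$ varies, this point is uniform in a union of $(j+D-1)$-blocks.
We conclude that $\Phi_{j+D}$ and $\Phi_{j+D-1}$ are at total variation distance at most $2^R\eta_{r-1}$.

Now let $i\in I_r$. Summing over $i-e_i-D<j\leq i-D$, we see that $\Phi_i$ and $\Phi_{i-e_i}$ are at distance at most $2T2^R\eta_{r-1}$.
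The probability in \eqref{eqFar} can be computed under $\Phi_i$, while under $\Phi_{i-e_i}$ the same event has probability at most $\delta$ by Step 1.
Since $\delta+2T2^R\eta_{r-1}\leq\eta_r$, we obtain \eqref{eqFar}.

Finally, take $i\in I_R$ by Step 2. If $w(x_1,x_2,\ldots)=1$, then $\alpha_{2v+1}=\alpha_1$ is not $i$-far from $\alpha_1$. This has probability at most $\eta_R=1/2$.
\end{proof}

\subsection{The descent}

We use two further results. The first is the bound $\diam(W)=O(m^5)$ for solvable transitive groups of degree $m$ \cite[Th.~1.7]{EMST26}, which we only need for $m=n^{o(1)}$.
The second is a case of a theorem of Nikolov and Segal \cite[Th.~1.2]{NS12}: if $H=\langle y_1,\ldots,y_r\rangle$ is finite, then every element of $H'$ is a product of $O(r^4)$ commutators $[a,y_i^{\pm1}]$ with $a\in H$.

\begin{proof}[Proof of Theorem~\ref{thShort}]
Let $0<\eps<1$. We can assume that $n$ is large in terms of $\eps$. Put
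$$ s=s(n),\qquad h=\lceil\sqrt{\log n}\rceil,\qquad B=2^{(\log\log n)^{3/2}} . $$
For $g\neq1$, let $k(g)$ be the number of orbits of the normal closure of $g$, and let $f(g)=\ell(g)/k(g)^{1+\eps}$.
We claim that for each $g\neq1$ one of the following holds:
\begin{itemize}
\item[(a)] some non-trivial element of length at most $n^\eps(\ell(g)+n)$ has abelian normal closure;
\item[(b)] there is $g^*\neq1$ with $k(g^*)\geq2k(g)$ and $f(g^*)\leq f(g)+n^\eps$.
\end{itemize}
Starting from a generator, we can apply (b) at most $\log n$ times. Then (a) gives an element of length $O(n^{1+3\eps}\log n)$, so the claim implies the theorem.

Let $N$ be the normal closure of $g$, and let $k=k(g)$.
If $N'\neq1$, choose a chief factor $V/V_0$ of $G$ with $V\leqslant N'$, such that $V$ has the same orbits as $N'$ and $V_0$ does not.
Then $N$ induces a non-abelian group on the $V_0$-orbits. Applying Lemma~\ref{lemMilnor} to this action, we find $g_1=[g,g^c]\neq1$ with $\ell(c)\leq4k(g_1)\log^2n$.
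Repeating this while the normal closure is non-abelian, we get elements $1\neq g_i\in N^{(i)}$ with
$$ \ell(g_i)\leq4^i\bigl(\ell(g)+16\,k(g_i)\log^2n\bigr) . $$
If the process stops before $g_h$ is defined, then (a) holds. If $k(g_h)\geq4^hk$, then (b) holds with $g^*=g_h$.
So we can assume that $N^{(h)}$ is non-trivial and has fewer than $4^hk$ orbits.

Let $O$ be an orbit of $N$, and let $\Delta$ be the set of $N^{(h)}$-orbits in $O$, so that $|\Delta|<4^h$.
Let $\overline N$ be the group induced by $N$ on $\Delta$. By Lemma~\ref{lemOrbits}(ii), $N^{(h-s)}$ acts non-trivially on $\Delta$.
Let $W$ be the group induced by $\overline N{}'$ on one of its orbits, and let $2^T$ be its degree. Then $\dl(W)\geq h-s\geq h/2$. Hence $h/4\leq T\leq2h$ and $\dl(W)\geq T/4$.

We first construct the random elements to be substituted in a word.
Let $Y\subseteq\overline N$ consist of the images of all $G$-conjugates of $g$.
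Each $y\in Y$ is the image of a conjugate $g^c$ with $\ell(c)=O(4^{5h}k)$.
Indeed, write $c=c_1c_2$, with $\ell(c_1)<k$ and $c_2$ in the stabilizer $G_O$. Only the action of $c_2$ on $\Delta$ matters. By Schreier's lemma $G_O$ is generated by elements of length less than $2k$, and it induces on $\Delta$ a group of diameter $O(4^{5h})$.

The commutators of pairs of members of $Y$ generate $\overline N{}'$ and are closed under conjugation.
By Lemma~\ref{lemFew}, at most $4T$ members of $Y$ generate a subgroup $H$ such that the image $Z$ of $H'$ in $W$ is transitive.
Define $x_1,x_2,\ldots\in W$ as in Proposition~\ref{propNoLaw}.
By the theorem of Nikolov and Segal, each $x_j$ is induced by a product of $O(T^4)$ members of $Y\cup Y^{-1}$. So it is induced by an element $\tilde x_j\in N$ with
$$ \ell(\tilde x_j)=O\bigl((\ell(g)+n^\eps k)\log^2n\bigr) . $$

Next we construct the word. Let $i$ be minimal such that $N^{(i)}$ has at least $Bk$ orbits. We have $1\leq i\leq h$, because $|\Delta|\geq2^{h/4}\geq B$.
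On the $N^{(i-1)}$-orbits inside any one of its orbits, $N$ induces a group of degree less than $B$, and these groups are permutation isomorphic.
By Proposition~\ref{propLaw} and $\lceil\log\log n\rceil$ boosts, they have a common almost law of error $1/(10n)$ and length $O_\eps(B^{1+\eps/2}\log^2n)$.
Let $w$ be obtained by substituting into $u_s$ two independent copies of it, in disjoint variables.
For any assignment in $N$, with probability at least $4/5$ both copies fix all the $N^{(i-1)}$-orbits.
In that case $w$ fixes all the $N^{(i)}$-orbits, because the stabilizer of an $N^{(i-1)}$-orbit acts on the $N^{(i)}$-orbits inside it with a regular normal subgroup.

The length of $w$ is at most $B^{1+\eps/2}(\log n)^{O(1)}\leq2^{\log^2T}$.
Choose $w$ independently of the $x_j$, and put $g^*=w(\tilde x_1,\tilde x_2,\ldots)$.
By Proposition~\ref{propNoLaw} we have $g^*\neq1$ with probability at least $1/2$.
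So, for some outcome, $g^*$ is non-trivial and fixes every $N^{(i)}$-orbit.
Then $k(g^*)\geq Bk$ and $\ell(g^*)\leq B^{1+\eps}(\ell(g)+n^\eps k)$, which gives (b).
\end{proof}

\section{Proof of Theorem~\ref{thMain}} \label{sec4}

\subsection{Normal subgroups with the same orbits}

We start with a lemma on Hall subgroups, in which the action need not be faithful.

\begin{lemma} \label{lemHall}
Let a solvable group $G$ act on a set of size $b$, and let $M\unlhd G$ be transitive.
If $U$ is a Hall $\pi$-subgroup of $G$, then $U$ induces a group of order at most $b^5$ on the set of orbits of $U\cap M$.
\end{lemma}
\begin{proof}
We use induction on $b$, and we can assume that $b>1$ and $G=MU$.
Let $K$ be the kernel of a primitive action of $G$ on $d>1$ blocks.
Let $M_0=M\cap K$ have $c\geq d$ orbits, and let $J\leqslant K$ be the kernel of the action of $G$ on these.
Since $[K,M]\leqslant M_0$, the group $K/J$ centralizes a transitive group, and so is semiregular. Hence $|G:J|\leq d^4c\leq c^5$.

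Put $U_0=U\cap J$ and $H_0=U\cap M_0$. As $J/M_0$ embeds in the $\pi$-group $G/M$, we have $J=M_0U_0$.
So the Hall $\pi$-subgroups of $J$ are conjugate under $M_0$, and $M=M_0N_M(U_0)$.
For an $M_0$-orbit $O$, let $Z_O\geqslant H_0$ be the kernel of the action of $U_0$ on the $H_0$-orbits in $O$. By induction, $|U_0:Z_O|\leq(b/c)^5$.
If $x\in N_M(U_0)$, then $[U_0,x]\leqslant H_0$, and so $Z_{Ox}=Z_O^x=Z_O$.
Thus $Z_O$ does not depend on $O$. It fixes every orbit of $H_0$, hence every orbit of $U\cap M$, and its index in $U$ is at most $b^5$.
\end{proof}

We write $b_p$ for the largest power of the prime $p$ dividing $b$.

\begin{proposition} \label{propSame}
Let $K\leqslant\Sym(n)$ be solvable, and suppose that $M\unlhd K$ has the same orbits as $K$, all of size $b$. Put $Q=K/M$ and $s=s(n)$. For every $i\geq0$:
\begin{itemize}
\item[(i)] if a prime $p$ divides $|Q^{(i)}|$, then $p^{i-5s}\leq b_p$;
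\item[(ii)] if $p\in\{2,3\}$, then $t_p(Q^{(i)})\leq12\cdot2^{4s-i}\,b_p\,n\log n$.
\end{itemize}
\end{proposition}
\begin{proof}
We first note that, if a solvable group $Y$ has a Hall $\pi$-subgroup of order at most $n^5$, then $Y^{(s)}$ is a $\pi'$-group.
Indeed, the Fitting subgroup of $Y/O_{\pi'}(Y)$ is a $\pi$-group containing its centralizer, so $\log|Y/O_{\pi'}(Y)|\leq30\log^2n$.

Fix a prime $p$, let $H$ be a Hall $p'$-subgroup of $M$, and let $D=N_K(H)$. By the Frattini argument $K=MD$.
The index $|K:D|$ is a power of $p$. So a Hall $p'$-subgroup $U$ of $D$ is a Hall subgroup of $K$, and $U\cap M=H$.
Let $\Delta$ be an orbit of $M$. Lemma~\ref{lemHall} gives two facts:
\begin{itemize}
\item $U$ induces a group of order at most $n^5$ on the set of $H$-orbits in $\Delta$;
\item a $p$-subgroup $S\leqslant D$ stabilizing an $H$-orbit induces a group of order at most $n^5$ on that orbit (apply the lemma to $H\unlhd HS$).
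\end{itemize}
Let $D_0$ be the kernel of the action of $D$ on the set of all $H$-orbits. By the first paragraph, $(D/D_0)^{(s)}$ is a $p$-group and $D_0^{(s)}$ is a $p'$-group.
Hence $E=Q^{(s)}$ has a normal subgroup $E_p$ of $p$-power index such that $E_p^{(s)}$ is a $p'$-group. This holds for every prime $p$.

We deduce that $Q^{(4s)}$ is nilpotent. Let $V$ be a chief factor of $E$, of $p$-power order, and let $Y=E/C_E(V)$.
The normal $p'$-subgroup $E_p^{(s)}$ centralizes $V$. So the image $R$ of $E_p$ in $Y$ has $p$-power index and derived length at most $s$.
Since $O_p(Y)=1$, the Fitting subgroup $F(Y)$ is a $p'$-group, and it lies in $R$.
Let $V_1$ be a chief factor of $Y$ inside $F(Y)$, of $q$-power order.
Then $Y/C_Y(V_1)$ is the product of the images of $E_p$ and $E_q$, each of derived length at most $s$.
The centralizers $C_Y(V_1)$ intersect in $F(Y)$, so $\dl(Y/F(Y))\leq2s$ and $\dl(Y)\leq3s$.
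Thus $E^{(3s)}=Q^{(4s)}$ centralizes all chief factors of $E$, and it is nilpotent.

Now let $P$ be a Sylow $p$-subgroup of $D$, which maps onto a Sylow $p$-subgroup of $Q$.
The size of each $H$-orbit is divisible by $b/b_p$, so $\Delta$ contains at most $b_p$ of them.
A $p$-group of degree at most $b_p$ has derived length at most $\log_pb_p$ and composition length at most $b_p$.
By the second fact above, the group $P^\Delta$ induced on $\Delta$ satisfies
$$ \dl(P^\Delta)\leq\log_pb_p+s\qquad\text{and}\qquad\lambda(P^\Delta)\leq6\,b_p\log n . $$
Hence $\dl(P)\leq\log_pb_p+s$. If $p\leq3$, then Lemma~\ref{lemLoewy} also gives $t_p(P)\leq12\,b_p\,n\log n$.

For $i\geq4s$, nilpotency shows that the Sylow $p$-subgroup of $Q^{(i)}$ is the $(i-4s)$-th derived subgroup of a section of $P$. This gives (i), and (ii) follows from Lemma~\ref{lemLoewy}.
For $i<4s$, part (i) is trivial and (ii) follows from $t_p(Q)\leq t_p(P)$.
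\end{proof}

\subsection{Covering a normal series}

We write $a\lesssim b$ if, for every $\eps>0$, we have $a\leq C_\eps n^\eps b$ with $C_\eps$ depending only on $\eps$. In particular $\log n\lesssim1$ and $2^{s(n)}\lesssim1$.

\begin{proof}[Proof of Theorem~\ref{thMain}]
Fix a generating set $X$. We build an ascending series of normal subgroups from $1$ to $G$, and we refine it to a chief series as we proceed.
Let $\mathcal B_0,\mathcal B_1,\ldots$ be the distinct orbit partitions of the terms of the chief series, starting with the partition into points. There are at most $1+\log n$ of them.
Let $\mathcal B_j$ have $n_j$ parts. Let $M_j$ be the first term with orbit partition $\mathcal B_j$, and let $K_j$ be the kernel of the action of $G$ on $\mathcal B_j$.
By Lemma~\ref{lemMilnor}(ii),
\begin{equation} \label{eqLength}
\lambda(G/K_{j-1})\lesssim n_j\qquad(j\geq1).
\end{equation}

\medskip\noindent\emph{The series.}
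Suppose that we have reached $M\neq G$, with orbit partition $\mathcal B_r$.
We choose $g_0\notin M$ with $\ell(g_0)\lesssim n_r$, whose normal closure is abelian modulo $K_r$.
If $n_r>1$, then Theorem~\ref{thShort} for $G/K_r$ provides such an element. If $n_r=1$, then any generator outside $M$ will do.

Given $g_a\notin M$, let $N_a$ be the normal subgroup generated by $g_a$ and $M$.
We stop if $N_a/M$ is abelian, or if $a\geq1$ and $N_a/M$ is a $2$-group or a $3$-group.
Otherwise let $j_a$ be minimal with $N_a'\leqslant K_{j_a}M$, so that $1\leq j_a\leq r$.
By Lemma~\ref{lemMilnor}(i) in $G/K_{j_a-1}M$ and by \eqref{eqLength}, there is $c$ with $\ell(c)\lesssim n_{j_a}$ such that $g_{a+1}=[g_a,g_a^c]\notin M$.
The process stops at some $g=g_m$ with $m\leq2\log n$. The next term of our series is $M^+=N_m$, and we call $A=M^+/M$ a \emph{layer}.

Suppose that $m\geq1$. Since $n_r\leq n_{j_0}$, we have $\ell(g)\lesssim\sum_{a<m}4^{m-a}n_{j_a}$.
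Take $a$ giving the largest summand, and put $j=j_a$, $i=m-a-1$ and $b=n/n_j$. As $N_{a+1}\leqslant K_jM$, we get
\begin{equation} \label{eqType}
\ell(g)\lesssim4^in_j\qquad\text{and}\qquad M^+\leqslant K_j^{(i)}M .
\end{equation}
We say that the layer has \emph{type} $(i,j)$, and we claim that
\begin{equation} \label{eqTrade}
4^i\lesssim b\qquad\text{and}\qquad2^ib_p\lesssim b\quad\text{for }p\in\{2,3\} .
\end{equation}
This is clear unless $i'=i-1-5s(n)$ is positive. In that case $m\geq2$, so $N_{m-1}/M$ is neither a $2$-group nor a $3$-group, and it is a section of $(K_j/M_j)^{(i-1)}$.
By Proposition~\ref{propSame}(i), we have $q^{i'}\leq b_q$ either for some prime $q\geq5$, or for both $q=2$ and $q=3$.
In both cases $4^{i'}\leq b$ and $2^{i'}\leq b/b_p$, which proves \eqref{eqTrade}.
In particular $\ell(g)\lesssim n$, and this also holds if $m=0$.

Define the \emph{cost} of a layer to be the largest length of one of its elements, computed in $G/M$.
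The length of any element of $G$ is at most the sum of all the costs. So it remains to show that this sum is $\lesssim n^2$.
For each layer $A$ and each index $h$ of the completed sequence of partitions, put
$$ A_h=A\cap(K_hM/M)\cong(M^+\cap K_h)/(M\cap K_h) . $$
For fixed $h$, as $A$ runs over the layers, the groups $A_h$ are the factors of a normal series of $K_h$.

\medskip\noindent\emph{Abelian layers.}
By Lemma~\ref{lemMilnor}(i), an abelian layer $A$ is generated by elements of length at most $\ell(g)+2\lambda(G)\lesssim n$. So its cost is $\lesssim n\diam(A)$.
The diameter of an abelian group is at most the sum of its invariant factors \cite{KL03}.
By Lemma~\ref{lemExp} applied to $M^+\cap K_h$, the exponent of $A_h$ is at most $n/n_h$. Hence all but at most $\lambda(A/A_h)$ invariant factors of $A$ are at most $n/n_h$, and
$$ \diam(A)\leq\sum_{h\geq1}\frac n{n_h}\,\lambda(A_h/A_{h-1}) . $$
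Over all layers, the numbers $\lambda(A_h/A_{h-1})$ add up to $\lambda(K_h/K_{h-1})\lesssim n_h$.
So the abelian layers have total cost $\lesssim n^2$.

\medskip\noindent\emph{Non-abelian layers.}
Such a layer $A$ is a $p$-group with $p\in\{2,3\}$, and it has a type. We treat each $p$ separately.
By Lemma~\ref{lemMilnor}(i) and \eqref{eqLength}, $A$ is generated modulo $A_{h-1}$ by conjugates of $g$ of length $\lesssim\ell(g)+n_h$.
By Lemma~\ref{lemWeights}, its cost is
\begin{equation} \label{eqCost}
\lesssim\ \ell(g)\,t_p(A)+\sum_{h\geq1}n_h\,t_p(A_h) .
\end{equation}
For fixed $h$, Lemma~\ref{lemLoewy} gives $\sum_At_p(A_h)\leq t_p(K_h)\leq2n_h(n/n_h)^2$. So the second term of \eqref{eqCost} contributes $\lesssim n^2$ in total.

For the first term, fix one of the $O(\log^2n)$ types $(i,j)$ that occur. Put $b=n/n_j$ and $Z=K_j^{(i)}M_j$.
For a layer of this type we have $M_j\leqslant M$, and $A\cong(M^+\cap Z)/(M\cap Z)$ by \eqref{eqType}.
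So these layers are isomorphic to distinct factors of a normal series of $Z/M_j=(K_j/M_j)^{(i)}$.
By Lemma~\ref{lemLoewy}, Proposition~\ref{propSame}(ii), \eqref{eqType} and \eqref{eqTrade}, they satisfy
$$ \sum_A\ell(g)\,t_p(A) \> \lesssim \> 4^in_j\cdot2^{-i}b_p\,n \> \lesssim \> n_j\,b\,n \> = \> n^2 . $$
Summing over the types and over $p\in\{2,3\}$, we conclude that $\diam(G)\lesssim n^2$.
\end{proof}

\end{document}
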